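\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cosym}{cosym}
\DeclareMathOperator{\ord}{ord}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\let\phi=\varphi
\allowdisplaybreaks

\begin{document}

\title{All local invariants of the Camassa--Holm equation\\
and its weakly nonlocal operators\\[4pt]
\large An approach via squared eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the local symmetries, cosymmetries and conservation laws of the
Camassa--Holm equation, as well as its local and weakly nonlocal recursion and
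Hamiltonian operators, with no restriction on order or on the form of the
coefficients. The two known hierarchies and the scaling exhaust the local
symmetries. The local Hamiltonian structures form exactly one pencil, and there
is no local symplectic structure.
\end{abstract}

\section{Introduction}

Camassa and Holm~\cite{CH} derived the equation
\begin{equation}\label{eq:CH}
  u_t+\mu u_x-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx}
\end{equation}
as a model of shallow water waves; see also~\cite{FF}. The substitution
$u\mapsto u+\mu/2$, $x\mapsto x+\mu t/2$ removes~$\mu$, and what remains is the
case $\alpha=1$ of the system
\begin{equation}\label{eq:sys}
  w_t=-uw_x-2u_xw,\qquad w=\alpha u-u_{xx}.
\end{equation}
Below $\alpha$ is any nonzero real number.

Two infinite series of local conservation laws and symmetries
of~\eqref{eq:sys} are known; see Refs.~\cite{FS,Re,Le,CLOP} and the generating
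functions of Rasin and Schiff~\cite{RS}. The work closest to ours is that of
Golovko, Kersten, Krasil'shchik and Verbovetsky~\cite{GKKV}, who treated the
equation without inverting $\alpha-D_x^2$. By computing in homogeneous
components they found two recursion operators $\mathsf R_3$, $\mathsf R_{-1}$
and two local Hamiltonian operators $\mathsf H_{-3}$, $\mathsf H_{-2}$ (see
also~\cite{KKVV}). Their main theorems say that the operators
$\mathsf R_3^k\circ\mathsf H_{-3}$, $k\ge0$, are Hamiltonian and compatible, and
that the two local hierarchies are commutative. Higher Poisson structures of the
equation were also constructed in Refs.~\cite{OPR,GV}.

These are existence results. Here we prove that nothing else exists. We find all
local symmetries, cosymmetries and conservation laws
(Theorems~\ref{th:sym} and~\ref{th:cosym}, Corollary~\ref{cor}), and all local
and weakly nonlocal solutions of the defining equations for recursion,
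Hamiltonian and symplectic operators (Theorem~\ref{th:op}). The unknowns are
arbitrary smooth functions of $x$, $t$ and of derivatives of any order in both
variables. As far as we know, these classifications have not been obtained
before. As an application, we prove the statement on the pair
$(\mathsf H_{-3},\mathsf R_{-1})$ that was conjectured in~\cite{GKKV}
(Theorem~\ref{th:PN}); its relatives in other formalisms are discussed in
Remark~\ref{rem:PN}.

The main observation is that the tangent and cotangent coverings
of~\eqref{eq:sys}, once extended by the nonlocal variables of the two
hierarchies, become one and the same object. It is the module~$N$ generated by a
squared eigenfunction~$g$ of the Lax pair over Laurent polynomials in the
spectral parameter~$\lambda$. Table~\ref{tab} shows the resulting dictionary.
In~$N$ a defining equation of arbitrary order reduces to linear algebra in a
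representation of~$\mathfrak{sl}_2$.

\begin{table}[h]
\centering
\caption{Invariants in terms of the module $N$}\label{tab}
\smallskip
\begin{tabular}{l|l}
\hline
\textbf{Equation} & \textbf{Module $N$}\\
\hline
Fiber variable $p$ of the $\ell^*$-covering & $g$\\
Fiber variable $q$ of the $\ell$-covering & $\chi=\lambda^{-1}D_xg$\\
Recursion operators & Laurent polynomials in $\lambda$\\
The two local hierarchies & Expansions of $g$ at $\lambda=0$ and $\lambda=\infty$\\
Locality of an operator & Bounds on the poles at these two points\\
Scaling symmetry & Generator of the first horizontal cohomology\\
\hline
\end{tabular}
\end{table}

Several ingredients come from elsewhere. That squared eigenfunctions diagonalize
the recursion operator is classical; for~\eqref{eq:CH} see~\cite{Iv}. Feigin and
Frenkel~\cite{FeFr} described jet spaces of affine Toda equations by loop
algebras in order to find their integrals of motion. Horizontal cohomology with
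coefficients in a zero-curvature representation is due to Marvan~\cite{Ma}.
Separate analysis of the highest derivatives along each characteristic goes back
to Zhiber and Shabat~\cite{ZS}.

Section~\ref{sec:theory} fixes definitions and coordinates.
Section~\ref{sec:N} studies the module~$N$. The classification theorems are
stated and proved in Section~\ref{sec:inv}, and Section~\ref{sec:concl} comments
on their scope.

\section{Underlying theory}\label{sec:theory}

General references for this section are~\cite{Vi,KV,KKVV}.

\subsection{The equation, its symmetries and cosymmetries}

Let $\E$ be the infinite prolongation of~\eqref{eq:sys}. Put
\[
  D=D_x,\qquad T=D_t+uD_x,\qquad z=u_x,\qquad \sigma=\sqrt\alpha\in\mathbb C .
\]
On $\E$ we have
\begin{equation}\label{eq:comm}
  DT=(T+z)D,\qquad Tw=-2zw,\qquad Dz=\alpha u-w .
\end{equation}
The functions
\[
  x,\quad t,\quad w_k=D^kw,\quad a_k=T^ku,\quad b_k=T^kz,\qquad k\ge0,
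\]
are global coordinates on~$\E$, since they differ from the usual ones $x$, $t$,
$w_k$, $D_t^ku$, $D_t^ku_x$ by a triangular polynomial substitution. A
\emph{box} is a subset of $\{w>0\}$ obtained by confining finitely many
coordinates to open intervals. The set $\{w>0\}$ is itself a box. We fix any box,
keep the notation $\E$ for it, and denote by $\F$ the algebra of smooth functions
on it that depend on finitely many coordinates. We write $v=w^{1/2}$. The points
with $w\le0$ are treated in Remark~\ref{rem:global}.

Introduce the operators
\[
  A=\alpha-D^2,\qquad K=DA,\qquad J=2wD+w_1=2vD\circ v,\qquad
  B=T-z=v^{-1}T\circ v .
\]
The linearization of $\E$ and its adjoint are
\[
  \ell=(T+2z)A+J,\qquad \ell^*=-AB-J .
\]
Their kernels in $\F$ are the spaces $\sym\E$ of \emph{symmetries} and $\cosym\E$
of \emph{cosymmetries}. The form $f\,(dx-u\,dt)+h\,dt$ is a \emph{conservation
law} if $(T+z)f=Dh$. Conservation laws are taken modulo the trivial ones,
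$(f,h)=(D\zeta,T\zeta)$. The Green formula reads
\begin{equation}\label{eq:green}
\begin{gathered}
  (T+z)(\psi A\phi)-Dh(\phi,\psi)=\psi\,\ell\phi-\phi\,\ell^*\psi,\\
  h(\phi,\psi)=\phi\,DB\psi-B\psi\,D\phi-2w\phi\psi .
\end{gathered}
\end{equation}

Relations~\eqref{eq:comm} give $(T+2z)J=JB$ and
$(T+2z)K-KB=DJ-JD=2w_1D+w_2$. Hence, with
\[
  L=K-\lambda J,\qquad G=\lambda B+D,
\]
we have
\begin{equation}\label{eq:id}
  \ell D=-D\ell^*,\qquad AG-L=-\lambda\ell^*,\qquad
  LG=\bigl(\lambda(T+2z)+D\bigr)L .
\end{equation}

\subsection{The $\ell$- and $\ell^*$-coverings}\label{sec:cov}

These coverings adjoin to $\E$ odd variables $q$ and $p$ subject to $\ell q=0$
and $\ell^*p=0$, respectively. Let $M$ and $M^*$ be the $\F$-modules of fiberwise
linear functions on them. The module $M$ is the module of Cartan $1$-forms. The
Cartan differential $\delta\colon\F\to M$, $\delta u=q$, commutes with $D$, and
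its kernel consists of the functions of $x$ and~$t$.

By~\eqref{eq:green}, a cosymmetry $\psi$ defines a \emph{nonlocal form} $Q$, and
a symmetry $\phi$ defines a \emph{nonlocal vector}~$P$:
\begin{equation}\label{eq:PQ}
  DQ=\psi Aq,\quad TQ=h(q,\psi);\qquad\quad DP=(A\phi)p,\quad TP=h(\phi,p).
\end{equation}
Adjoining these variables as free generators, for bases of $\cosym\E$ and
$\sym\E$, we get modules $\tilde M\supset M$ and $\tilde M^*\supset M^*$. As
in~\cite[Sec.~2]{GKKV}, operators are identified with their \emph{shadows}, that
is, with solutions of the following defining equations:
\begin{center}
\begin{tabular}{lll}
recursion operators for symmetries: & $\ell\Phi=0$, & $\Phi\in\tilde M$;\\
symplectic operators: & $\ell^*\Psi=0$, & $\Psi\in\tilde M$;\\
Hamiltonian operators: & $\ell\Phi=0$, & $\Phi\in\tilde M^*$;\\
recursion operators for cosymmetries: & $\ell^*\Psi=0$, & $\Psi\in\tilde M^*$.
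\end{tabular}
\end{center}
We call such operators \emph{weakly nonlocal} (the term is from~\cite{MN}). An
operator is \emph{local} if its shadow lies in $M$, respectively~$M^*$.
Symplectic and Hamiltonian operators must also satisfy skew-symmetry and closure
conditions. We do not impose these in the classification.

We use two standard facts, valid for any normal equation in two independent
variables and so for~$\E$.
\begin{itemize}
\item[(F1)] In Vinogradov's $\mathcal C$-spectral sequence, $E_1^{0,1}$ is the
space of conservation laws and $E_1^{1,1}=\cosym\E$; the differential between
them takes a conservation law to its generating function. For $k\ge1$ one has
$E_1^{k,0}=0$, and the space $E_1^{k,1}$ of variational $k$-forms embeds in the
kernel of $\ell^*$ on $\Lambda^{k-1}M$. The sequence converges to the de~Rham
cohomology of~$\E$, see~\cite{Vi,KV}.
\item[(F2)] The space of variational $k$-vectors embeds in the kernel of $\ell$
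on $\Lambda^{k-1}M^*$, see~\cite{KKVV,KV}.
\end{itemize}

\subsection{Orders}

Let $W=\F\otimes_\R V$, where $V$ is a vector space. We call $W$
\emph{admissible} if $D$ and $T$ act on it by the Leibniz rule, satisfy
$DT=(T+z)D$, and are given on $V$ by operators that are affine in $w$ (for~$D$)
and in $u,z$ (for~$T$) with constant coefficients. The module $\F$ is an example.
We complexify when needed.

Write $\ord_xf\le m$ if $f\in W$ does not depend on $w_k$ for $k>m$. Write
$\ord_tf\le n$ if it does not depend on $a_k$, $b_k$ for $k>n$. The least value of
either order is~$-1$. Put
\[
  \partial_m=\frac{\partial}{\partial w_m},\qquad
  \partial_n^\pm=\frac{\partial}{\partial a_n}\pm\sigma\frac{\partial}{\partial b_n}.
\]

\begin{lemma}\label{lem:ord}
Let $W$ be admissible, $f\in W$ and $m,n\ge0$.
\begin{itemize}
\item[\rm(a)] If $\ord_xf\le m$, then $\ord_xDf\le m+1$, $\ord_xTf\le m$ and
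\[
  \partial_{m+1}Df=\partial_mf,\qquad \partial_mTf=(T-(m+2)z)\partial_mf .
\]
\item[\rm(b)] If $\ord_tf\le n$, then $\ord_tTf\le n+1$, $\ord_tDf\le n$ and
\[
  \partial^\pm_{n+1}Tf=\partial^\pm_nf,\qquad
  \partial^\pm_nDf=(D\pm\sigma)\partial^\pm_nf .
\]
\item[\rm(c)] If $\ord_xf=-1$, then $\ord_xTf=-1$, $\ord_xDf\le0$, and $Df$ is
affine in~$w$. If $\ord_tf=-1$, then $\ord_tDf=-1$, $\ord_tTf\le0$, and $Tf$ is
affine in~$u,z$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:comm} and induction, $Tw_k+(k+2)zw_k$ is a polynomial in $u$, $z$,
$w_0,\dots,w_{k-1}$ that is affine in $u,z$. Further, $Da_k=(T+z)^kz$ and
$Db_k=(T+z)^k(\alpha u-w)$. So $Da_k-b_k$ and $Db_k-\alpha a_k$ are polynomials in
$w$ and in $a_i,b_i$, $i<k$, that are affine in~$w$. Now apply the chain rule.
\end{proof}

In particular, $D$ raises a nonnegative $x$-order by exactly one, and $T$ does the
same to a nonnegative $t$-order. An element is \emph{basic} if its coefficients
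depend on $x,t$ only. On basic elements we write
\[
  D=D_0+wD_1,\qquad T=T_0+uT_1+zT_2,
\]
where $D_i$ and $T_i$ take basic elements to basic ones.

\section{The module of squared eigenfunctions}\label{sec:N}

\subsection{Nonlocal variables}

Consider the quadratic forms $e_+=y^2$, $e_0=yy'$, $e_-=y'^2$ in two symbols
$y,y'$, and the operators
\[
  E=y'\partial_y,\qquad F=y\partial_{y'},\qquad
  H=[F,E]=y\partial_y-y'\partial_{y'},\qquad C=E+\tfrac\alpha4F .
\]
Then $[H,F]=2F$ and $[H,E]=-2E$, and the $H$-weights of $e_+,e_0,e_-$ are
$2,0,-2$. The operator $C$ has the eigenvalues $0,\pm\sigma$. Its kernel is
spanned by $\nu=e_--\frac\alpha4e_+$, and its image by $e_0$ and
$e_-+\frac\alpha4e_+$.

Let $N$ be the free $\F[\lambda^{\pm1}]$-module with the basis $e_+,e_0,e_-$, on
which $D$ and $T$ act, respectively, by
\[
  \mathsf U=C-\tfrac12\lambda wF,\qquad
  \mathsf V=-\lambda^{-1}C+\tfrac12\alpha uF+\tfrac12zH .
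\]
This is the symmetric square of the Lax pair of~\cite{CH}. From~\eqref{eq:comm}
one gets $D(\mathsf V)-T(\mathsf U)+[\mathsf U,\mathsf V]=z\mathsf U$, so $N$ is
admissible. Put
\[
  g=e_+,\qquad \chi=\lambda^{-1}Dg .
\]
Since $Dg=2e_0$ and $D^2g=2e_-+(\frac\alpha2-\lambda w)e_+$, the elements
$g,Dg,D^2g$ form another basis. One checks that
\begin{equation}\label{eq:LG}
  Lg=0,\qquad Gg=0 .
\end{equation}
These relations express all derivatives of $g$ through that basis, so they are
defining relations of~$N$. Together with~\eqref{eq:id} they give
\begin{equation}\label{eq:chi}
  \chi=-Bg,\qquad A\chi=Jg,\qquad \ell^*g=0,\qquad \ell\chi=0 .
\end{equation}

The tensor powers $N^{\otimes j}$ over $\F$ are admissible too. We write
$\lambda_i,E^{(i)},\dots$ for the operators on the $i$th factor, and $E,F,H,C$ for
the sums over all factors. Thus
\[
\begin{gathered}
  D_0=\partial_x+C,\qquad D_1=-\tfrac12\textstyle\sum_i\lambda_iF^{(i)},\\
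  T_0=\partial_t-\textstyle\sum_i\lambda_i^{-1}C^{(i)},\qquad
  T_1=\partial_x+\tfrac\alpha2F,\qquad T_2=\tfrac12H .
\end{gathered}
\]
The \emph{degree} on $N$ is defined by $\deg\lambda^ke_+=2k$,
$\deg\lambda^ke_0=2k+1$, $\deg\lambda^ke_-=2k+2$. The only part of $D$ that raises
it is $E-\frac12\lambda wF$.

\begin{lemma}\label{lem:inj}
For $j\ge1$ and $c\in\mathbb C$, the operators $D-c$ and $T-cz$ are injective
on~$N^{\otimes j}$.
\end{lemma}

\begin{proof}
Let $(D-c)f=0$ and $f\ne0$. Then $\ord_xf=-1$ by Lemma~\ref{lem:ord}. The
component $f'$ of $f$ of highest degree in the first factor satisfies
$(E^{(1)}-\frac12\lambda_1wF^{(1)})f'=0$. As $f'$ does not depend on $w$, both
$E^{(1)}$ and $F^{(1)}$ annihilate it. So $f'=0$, a contradiction.

Let $(T-cz)f=0$ and $f\ne0$. Then $\ord_tf=-1$. The coefficient $f'$ of the lowest
power of $\lambda_1$ in $f$ satisfies $C^{(1)}f'=0$, so $f'=\nu\otimes f''$. The
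coefficient of $z$ in the equation has the form $(\frac12H^{(1)}+Z)f=0$, where $Z$
acts only on the coefficients from $\F$ and on the other factors. Hence
$\frac12H\nu\otimes f''+\nu\otimes Zf''=0$. Since $\alpha\ne0$, the vectors $\nu$
and $H\nu$ are independent. So $f''=0$, a contradiction.
\end{proof}

\subsection{The local hierarchies}

We recall the Riccati construction of the hierarchies, cf.~\cite{FS,Re,RS}, with a
proof of locality. Let $I=\{0,1,2,\dots\}\cup\{-\frac12,-\frac32,\dots\}$.

\begin{lemma}\label{lem:gamma}
There are functions $\gamma_s\in\F$, $s\in I$, with $\gamma_0=1$, $\gamma_1=u$,
$\gamma_{-1/2}=v^{-1}$, such that $L$ and $G$ annihilate the series
\[
  \gamma^0=\sum_{k\ge0}\gamma_k\lambda^k,\qquad
  \gamma^\infty=\sum_{k\ge0}\gamma_{-k-1/2}\lambda^{-k}.
\]
\end{lemma}

\begin{proof}
For any $\Gamma$, the expressions
\[
  \mathcal X=D\Gamma+\Gamma^2-\tfrac\alpha4+\tfrac12\lambda w,\qquad
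  \mathcal Y=T\Gamma+z\Gamma-\lambda^{-1}(\Gamma^2-\tfrac\alpha4)-\tfrac12\alpha u
\]
satisfy, by~\eqref{eq:comm},
\begin{equation}\label{eq:ric}
  (T+2z-2\lambda^{-1}\Gamma)\mathcal X=(D+2\Gamma)\mathcal Y .
\end{equation}
The equation $\mathcal Y=0$ has unique solutions
$\Gamma^\pm=\pm\frac\sigma2+\frac12(z\mp\sigma u)\lambda+\dots$ in power series
in~$\lambda$. With $\lambda=-2\varkappa^2$, the equation $\mathcal X=0$ has unique
solutions $\Gamma^\pm=\pm\varkappa v+O(1)$ in Laurent series in $\varkappa^{-1}$.
In both cases the coefficients are found recursively without integration. The
leading term of~\eqref{eq:ric} shows that the other equation holds as well.

Put $\gamma^0=\sigma/(\Gamma^+-\Gamma^-)$ in the first case and
$\gamma^\infty=2\varkappa/(\Gamma^+-\Gamma^-)$ in the second. These series are even
in $\sigma$ and $\varkappa$, so they have the required form. Let $\gamma$ be either
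of them and $\Pi=\Gamma^+\Gamma^-$. The Riccati equations give
\[
\begin{gathered}
  D\gamma=(\Gamma^++\Gamma^-)\gamma=-\lambda B\gamma,\\
  D^2\gamma=(2\Pi+\tfrac\alpha2-\lambda w)\gamma,\qquad
  2D(\Pi\gamma)=(\tfrac\alpha2-\lambda w)D\gamma .
\end{gathered}
\]
Hence $G\gamma=L\gamma=0$.
\end{proof}

With the convention $\gamma_{1/2}=0$, the lemma says that
\[
  K\gamma_{s+1}=J\gamma_s,\qquad D\gamma_{s+1}=-B\gamma_s,\qquad s\in I .
\]
By~\eqref{eq:id}, all $\gamma_s$ are cosymmetries and all $D\gamma_s$ are
symmetries. For example, $D\gamma_1=u_x$ and $D\gamma_2=-u_t$. The scaling
$u\mapsto cu(x,ct)$ gives one more symmetry,
\[
  S=u+tu_t=u-D(t\gamma_2).
\]

Since~\eqref{eq:LG} are defining relations, there are
$\F[\lambda^{\pm1}]$-linear maps
\[
  \epsilon_0\colon N\to\F((\lambda)),\quad g\mapsto\gamma^0,\qquad\quad
  \epsilon_\infty\colon N\to\F((\lambda^{-1})),\quad g\mapsto\gamma^\infty,
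\]
that commute with $D$ and~$T$.

\subsection{Nonlocal vectors and nonlocal forms}

The bilinear expression
\[
  \langle f,f'\rangle=(\alpha-2\lambda w)ff'-f\,D^2f'+Df\,Df'-f'\,D^2f
\]
satisfies $D\langle f,f'\rangle=f\,Lf'+f'\,Lf$. Therefore
\begin{equation}\label{eq:pair}
  D\langle g,\beta\rangle=(L\beta)\,g,\qquad\beta\in\F[\lambda^{\pm1}].
\end{equation}
By Lemma~\ref{lem:inj}, it follows that $L$ is injective on $\F[\lambda^{\pm1}]$.

Define truncations with respect to powers of $\lambda$ by
\[
  \beta_k=-(\lambda^{-k}\gamma^0)_{<0},\quad k\ge1,\qquad\quad
  \beta_{-k-1/2}=(\lambda^k\gamma^\infty)_{\ge0},\quad k\ge0 .
\]
Lemma~\ref{lem:gamma} gives $G\beta_s=D\gamma_s$ and $L\beta_s=K\gamma_s$. Put
$P_{1/2}=0$ and
\[
  P_s=\langle g,\beta_s\rangle,\quad s\in I\setminus\{0\},\qquad\quad
  Q_s=2w\gamma_sg-P_{s+1},\quad s\in I .
\]
Then $DP_s=(AD\gamma_s)g$ and $DQ_s=\gamma_sA\chi$. These are the $D$-equations
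in~\eqref{eq:PQ} for $p=g$, $q=\chi$. The $T$-equations hold after applying $D$,
by~\eqref{eq:green}, and so they hold by Lemma~\ref{lem:inj}.

\begin{proposition}\label{pr:basis}
The maps $p\mapsto g$ and $q\mapsto\chi$ embed $M^*$ and $M$ in $N$, and
\[
  N=M^*\oplus\bigoplus_{s\in I\setminus\{0\}}\F P_s
   =M\oplus\bigoplus_{s\in I}\F Q_s ,
\]
where the $P_s$, respectively the $Q_s$, are free generators.
\end{proposition}

\begin{proof}
The maps are well defined by~\eqref{eq:chi}. With $\xi=-Bp$, the relations in
$M^*$ are $Tp=zp-\xi$ and $D^2\xi=\alpha\xi-Jp$. So $M^*$ is spanned by $D^kp$,
$T^k\xi$ and $T^kD\xi$, $k\ge0$. For the claims on $M^*$ it suffices to show that
\begin{equation}\label{eq:basis}
  D^kg,\quad T^k\chi,\quad T^kD\chi\quad(k\ge0),\qquad P_s\quad(s\in I\setminus\{0\})
\end{equation}
is an $\F$-basis of~$N$.

Let $N_+\subset N$ consist of the elements polynomial in~$\lambda$. For $k\ge0$ the
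elements $D^{2k+1}g$, $D^{2k+2}g$, $P_{-k-1/2}$ lie in~$N_+$. Up to invertible
factors from $\F$, their terms of highest degree are
\[
  \lambda^ke_0,\qquad\lambda^k(2e_--\lambda we_+),\qquad\lambda^k(2e_-+\lambda we_+).
\]
So together with $g$ they form a basis of~$N_+$. For $k\ge1$ the terms of
$T^{k-1}\chi$, $T^{k-1}D\chi$, $P_k$ with the lowest power of $\lambda$ are
\[
  \pm\lambda^{-k}C^kg,\qquad\pm\lambda^{-k}C^{k+1}g,\qquad2\lambda^{-k}\nu .
\]
The vectors $C^kg$ and $C^{k+1}g$ span the image of $C$, and $\nu$ spans its kernel.
So these elements give a basis of $N/N_+$, and~\eqref{eq:basis} is a basis of~$N$.

In the same way $M$ is spanned by $D^kAq$, $T^kq$, $T^kDq$. The image of $D^kAq$ is
$D^kJg=2wD^{k+1}g+\dots$, so $M$ embeds and $M^*=M\oplus\F g$. Finally,
$Q_{-1/2}=2vg$, and $Q_s\equiv-P_{s+1}$ modulo $\F g$ for the other~$s$.
\end{proof}

From now on we regard $M\subset M^*$ as submodules of~$N$. Since they are generated
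by the derivatives of $\chi$ and $g$,
\begin{equation}\label{eq:poles}
  \epsilon_0(M^*)\subset\F[[\lambda]],\qquad
  \epsilon_\infty(M^*)\subset\F[[\lambda^{-1}]],\qquad
  \epsilon_\infty(M)\subset\lambda^{-1}\F[[\lambda^{-1}]] .
\end{equation}

\begin{lemma}\label{lem:F}
The kernel of $D$ on $\F$ consists of the functions of~$t$. None of $u$, $w$, $v$
lies in $D\F$, and $wg\notin DN$.
\end{lemma}

\begin{proof}
If $Df=0$, then $D\delta f=0$ in~$N$. So $\delta f=0$, and $f$ is a function
of~$t$. If $Df=u$, then $D\delta f=\chi$ and $\delta f=\lambda^{-1}g$, which
contradicts~\eqref{eq:poles}. Hence also $w=\alpha u-Dz\notin D\F$. If $Df=v$, then
$\ord_xf=-1$ and $v$ would be affine in~$w$. The last claim follows because
$\epsilon_\infty(wg)=v+O(\lambda^{-1})$.
\end{proof}

We also need the nonlocal vector $P_S$ of the scaling symmetry. Since
\begin{equation}\label{eq:S}
  (AS)g=wg-D(tP_2),
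\end{equation}
the element $\theta=P_S+tP_2$ satisfies $D\theta=wg$ and $T\theta\in N$. From
$(T+z)(wg)=-w\chi=D(2\lambda^{-2}\nu)$ we get $T\theta=2\lambda^{-2}\nu$. Thus the
module $\hat N=N\oplus\F\theta$ is admissible.

\begin{lemma}\label{lem:hat}
The operators $D-c$ and $T-cz$, $c\in\mathbb C$, are injective on~$\hat N$.
\end{lemma}

\begin{proof}
Suppose that one of them annihilates $\zeta+f\theta$ with $\zeta\in N$, $f\in\F$.
By Lemma~\ref{lem:inj} it suffices to show that $f=0$. Otherwise pass to a smaller
box where $f$ does not vanish. The same operator annihilates $f$, so
$\theta'=\theta+\zeta/f$ satisfies $D\theta'=0$ or $T\theta'=0$. In the second case
$(T+z)D\theta'=0$ and $D\theta'\in N$, so again $D\theta'=0$. Taking real parts, we
get $wg\in DN$, contrary to Lemma~\ref{lem:F}.
\end{proof}

\subsection{Shadows}

\begin{proposition}\label{pr:shadows}
On $\hat N$ we have $\ker\ell^*=\R[\lambda^{\pm1}]\,g$ and
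$\ker\ell=\R[\lambda^{\pm1}]\,\chi$. On $N^{\otimes j}$, $j\ge2$, both kernels are
zero.
\end{proposition}

\begin{proof}
The listed elements are solutions by~\eqref{eq:chi}. We first show that any solution
$\psi$ of $\ell^*\psi=0$, and any solution $\phi$ of $\ell\phi=0$, belongs to a pair
of basic elements with
\begin{equation}\label{eq:red}
  \phi=-B\psi,\qquad(D_0^2-\alpha)\phi=0 .
\end{equation}
Lemmas~\ref{lem:ord}, \ref{lem:inj} and~\ref{lem:hat} are used throughout.

\emph{Step 1: the equation $\ell^*\psi=0$.} Put $\phi=-B\psi$, so that
$A\phi=J\psi$. Suppose $\ord_x\psi=m\ge0$. Then $\ord_xA\phi\le m+1$, whence
$\ord_x\phi\le m-1$. Applying $\partial_m$ to $B\psi=-\phi$ gives
$(T-(m+3)z)\partial_m\psi=0$. So $\partial_m\psi=0$, a contradiction. Hence
$\ord_x\psi=\ord_x\phi=-1$.

Suppose $\ord_t\phi=n\ge0$. Then $\ord_t\psi\le n-1$, so $\ord_tA\phi\le n-1$ and
\begin{equation}\label{eq:top}
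  0=\partial_n^\pm A\phi=-D(D\pm2\sigma)\partial_n^\pm\phi .
\end{equation}
So $\partial_n^\pm\phi=0$, a contradiction. Thus $\phi$ is basic, and then so
is~$\psi$. The part of $A\phi=J\psi$ free of $w$ and $w_1$ is the second equation
in~\eqref{eq:red}.

\emph{Step 2: the equation $\ell\phi=0$.} Put $\rho=A\phi$, so that
$(T+2z)\rho=-J\phi$. If $\ord_x\phi=m\ge0$, then $\ord_x\rho=m+2$ and
$\ord_xJ\phi\le m+1$. This gives $(T-(m+2)z)\partial_{m+2}\rho=0$, a contradiction.
If $\ord_t\phi=n\ge0$, then $\ord_t\rho\le n-1$, and~\eqref{eq:top} gives a
contradiction. So $\phi$ is basic, and
\[
  \rho=\rho_0+w\rho_1+w^2\rho_2+w_1\psi,\qquad\rho_0=(\alpha-D_0^2)\phi,
\]
with basic $\rho_i$ and~$\psi$. The equation is polynomial in $w$ and $w_1$, and
$Tw_1=-3zw_1-2w(\alpha u-w)$. Its part free of $w$ is therefore
\[
  (T+2z)\rho_0+w_1(B\psi+\phi)=0 .
\]
Hence $\phi=-B\psi$ and $\rho_0=0$, which is~\eqref{eq:red}.

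\emph{Step 3: solution of~\eqref{eq:red}.} Splitting the first equation with respect
to $u$ and $z$, we get
\[
  T_2\psi=\psi,\qquad T_1\psi=0,\qquad\phi=-T_0\psi .
\]
Since $T_2\theta=0$, in the case of $\hat N$ this implies $\psi\in N$. So we may work
in $N^{\otimes j}$, $j\ge1$, where $H\psi=2\psi$. The two summands of
$T_1\psi=\partial_x\psi+\frac\alpha2F\psi$ have different $H$-weights, so both
vanish. Put
\[
  \eta=(C^2-\alpha)\psi=E^2\psi-\tfrac\alpha2\psi .
\]
As $C$ commutes with $T_0$, the second equation in~\eqref{eq:red} becomes
$T_0\eta=0$.

Decompose $\eta$ into joint eigenvectors of the $C^{(i)}$. The component $\eta'$ with
eigenvalues $c_1,\dots,c_j$ satisfies
$\partial_t\eta'=\bigl(\sum c_i\lambda_i^{-1}\bigr)\eta'$. If some $c_i\ne0$, the
lowest power of $\lambda_i$ shows that $\eta'=0$. Hence $\eta=r\,\nu^{\otimes j}$,
where $r$ is a Laurent polynomial in $\lambda_1,\dots,\lambda_j$ with constant
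coefficients.

Now $\eta$ has components of $H$-weights $\pm2$ only, and the one of weight $2$ is
$-\frac\alpha2\psi$. But $\nu^{\otimes j}$ contains the term $e_-^{\otimes j}$ of
weight~$-2j$. For $j\ge2$ this forces $r=0$ and $\psi=\phi=0$. For $j=1$ we get
$\psi=\frac r2g$ and $\phi=\frac r2\chi$.
\end{proof}

\subsection{Conservation laws with values in $N$}

\begin{proposition}\label{pr:H1}
If $f,h\in N$ and $(T+z)f=Dh$, then $f=D\zeta+r\,wg$ for some $\zeta\in N$ and
$r\in\R[\lambda^{\pm1}]$.
\end{proposition}

\begin{proof}
We simplify $(f,h)$ by subtracting pairs $(D\zeta,T\zeta)$. The primitives needed
below exist because the domain is a box.

\emph{Step 1: the $x$-order.} Let $\ord_xf\le m$, $m\ge0$. Then $\ord_xh\le m-1$ and
$Dh$ is affine in~$w_m$. Applying $\partial_m^2$ to the equation gives
$(T-(2m+3)z)\partial_m^2f=0$, so $f$ is affine in~$w_m$. If $m\ge1$, choose $\zeta$
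with $\ord_x\zeta\le m-1$ and $\partial_{m-1}\zeta=\partial_mf$. This lowers~$m$. We
arrive at $f=f_0+wf_1$, where $f_0$, $f_1$ and $h$ have $x$-order~$-1$.

\emph{Step 2: the $t$-order.} Let $\ord_th\le n$, $n\ge0$. Then $\ord_tf\le n-1$ and
$(T+z)f$ is affine in $a_n,b_n$. Each second derivative of $h$ along
$\partial_n^+,\partial_n^-$ is therefore annihilated by $D$ or by $D\pm2\sigma$. So $h$
is affine in $a_n,b_n$.

If $n\ge1$, put $h^\pm=\partial_n^\pm h$. Then
$(D\pm\sigma)h^\pm=\partial^\pm_{n-1}f$, and cross-differentiation gives
\[
  D(\partial^-_{n-1}h^+-\partial^+_{n-1}h^-)=0 .
\]
The expression in parentheses thus vanishes. So there is a real $\zeta$ with
$\ord_x\zeta=-1$, $\ord_t\zeta\le n-1$ and $\partial^\pm_{n-1}\zeta=h^\pm$. It lowers
$n$ and preserves the result of Step~1. We arrive at
\[
  f=f_0+wf_1,\qquad h=h_0+uh_1+zh_2
\]
with basic $f_i$ and~$h_i$.

\emph{Step 3: the basic case.} A basic $\zeta$ changes $h_2$ by $\frac12H\zeta$ and
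$f_1$ by $-\frac12\lambda F\zeta$. So we may assume that $h_2$ is a multiple
of~$e_0$. The coefficient of $zw$ in the equation is
\[
  (\tfrac12H-1)f_1=-\tfrac12\lambda Fh_2 .
\]
The right-hand side is a multiple of $e_+$, while the left-hand side has no
$e_+$-component. So $h_2=0$ and $f_1$ is a multiple of~$e_+$. Taking for $\zeta$ a
multiple of $e_0$, we make $f_1=0$ as well.

The coefficients of $w$ and $uw$ now give $Fh_0=Fh_1=0$, that is, $h_i=r_ie_+$. The
coefficient of $z$ gives $(\frac12H+1)f_0=h_1$, so $f_0=\frac12r_1e_++r_2e_-$. Here
the $r_i$ are Laurent polynomials in $\lambda$ depending on $x$ and~$t$. The
coefficient of $u$ is $T_1f_0=D_0h_1$. Its $e_-$- and $e_0$-components read
$\partial_xr_2=0$ and $\alpha r_2=2r_1$. The $e_-$-component of the remaining
equation $T_0f_0=D_0h_0$ reads $\partial_tr_2=0$. Hence $r_2\in\R[\lambda^{\pm1}]$ and
\[
  f=r_2(e_-+\tfrac\alpha4e_+)=D(r_2e_0)+\tfrac12\lambda r_2\,wg .\qedhere
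\]
\end{proof}

\section{The invariants}\label{sec:inv}

\subsection{Symmetries}

\begin{theorem}\label{th:sym}
The symmetries $S$ and $D\gamma_s$, $s\in I\setminus\{0\}$, form a basis
of~$\sym\E$.
\end{theorem}

\begin{proof}
If $\sum c_sD\gamma_s=0$, then $D(\sum c_sP_s)=0$. So all $c_s$ vanish by
Lemma~\ref{lem:inj} and Proposition~\ref{pr:basis}. Also $S\notin D\F$ by
Lemma~\ref{lem:F}. This proves linear independence.

Let $\phi\in\sym\E$. By~\eqref{eq:green} and Proposition~\ref{pr:H1},
\[
  (A\phi)g=D\zeta+r\,wg,\qquad\zeta\in N,\quad r\in\R[\lambda^{\pm1}].
\]
Suppose that the highest power $\lambda^k$ in $r$ is positive. Apply
$\epsilon_\infty$ and take the coefficient of~$\lambda^k$. This gives $v\in D\F$,
contrary to Lemma~\ref{lem:F}. If the lowest power in $r$ is negative, $\epsilon_0$
gives $w\in D\F$ in the same way. So $r$ is a constant. By~\eqref{eq:S}, after
subtracting $rS$ from $\phi$ we may assume that $(A\phi)g=D\zeta$.

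Choose $\beta\in\F[\lambda^{\pm1}]$ so that $\zeta-\langle g,\beta\rangle=fg+f'Dg$ with
$f,f'\in\F[\lambda^{\pm1}]$. By~\eqref{eq:pair}, $D$ takes this element to a multiple
of~$g$. The coefficients of $D^2g$ and $Dg$ then give $f'=0$ and $f=0$. So
$L\beta=A\phi$, and by~\eqref{eq:id}
\[
  LG\beta=\bigl(\lambda(T+2z)+D\bigr)A\phi=-\lambda J\phi+K\phi=L\phi .
\]
Since $L$ is injective, $G\beta=\phi$.

Call $\beta\in\F[\lambda^{\pm1}]$ a \emph{chain} if $G\beta$ does not depend on
$\lambda$ and $L\beta=AG\beta$. Our $\beta$ is a chain, and so are all~$\beta_s$. As
$G\beta_s=D\gamma_s$, it remains to show that the $\beta_s$ span the space of chains.

Let $f\lambda^k$ be the highest term of a chain, with $k\ge0$. Then $Jf=Bf=0$, that
is, $D(vf)=T(vf)=0$. So $vf$ is constant by Lemma~\ref{lem:F}, and subtracting a
multiple of $\beta_{-k-1/2}$ removes this term. Repeating this, we are left with
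negative powers only.

Let $f\lambda^{-k}$, $k\ge1$, be the lowest term. Then $Df=0$, so $f=f(t)$.
By~\eqref{eq:id}, all coefficients of a chain are cosymmetries, and
\begin{equation}\label{eq:ft}
  \ell^*f(t)=-\alpha\,df/dt .
\end{equation}
So $f$ is constant, and subtracting a multiple of $\beta_k$ removes this term. After
finitely many steps the chain is zero.
\end{proof}

\subsection{Cosymmetries}

\begin{theorem}\label{th:cosym}
The functions $\gamma_s$, $s\in I$, form a basis of~$\cosym\E$.
\end{theorem}

\begin{proof}
Independence follows from Theorem~\ref{th:sym} and $\gamma_0=1$. If $\psi$ is a
cosymmetry, then $D\psi$ is a symmetry by~\eqref{eq:id}, so
$D\psi=cS+\sum c_sD\gamma_s$. Here $c=0$, since $S\notin D\F$. Then
$\psi-\sum c_s\gamma_s$ is a function of $t$, and it is constant by~\eqref{eq:ft}.
\end{proof}

\subsection{Recursion operators, symplectic and Hamiltonian structures}

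\begin{theorem}\label{th:op}
One has $\tilde M=N$ and $\tilde M^*=\hat N$. The weakly nonlocal solutions of the four
defining equations, and the local ones among them, are exactly the following, where
$r$ runs over $\R[\lambda^{\pm1}]$.
\begin{center}\upshape
\begin{tabular}{l|c|l}
\hline
Defining equation for & Solutions & Local if and only if\\
\hline
recursion operators for symmetries & $r\chi$ & $r\in\R$\\
symplectic operators & $rg$ & $r=0$\\
Hamiltonian operators & $r\chi$ & $r\in\R+\R\lambda$\\
recursion operators for cosymmetries & $rg$ & $r\in\R$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{pr:basis} and Theorems~\ref{th:sym}
and~\ref{th:cosym}. The solutions are then given by Proposition~\ref{pr:shadows}. We
have
\[
\begin{aligned}
  \epsilon_0g&=1+O(\lambda),&\qquad\epsilon_\infty g&=v^{-1}+O(\lambda^{-1}),\\
  \epsilon_0\chi&=z+O(\lambda),&\epsilon_\infty\chi&=\lambda^{-1}D(v^{-1})+O(\lambda^{-2}).
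\end{aligned}
\]
So the conditions in the last column are necessary by~\eqref{eq:poles}. They are
sufficient because $\chi=q=-Bp$, $\lambda\chi=Dp$ and $g=p$.
\end{proof}

In the notation of~\cite{GKKV}, the two local Hamiltonian shadows are
\[
  \lambda\chi=\mathsf H_{-3}(p)=D_xp,\qquad
  \chi=\mathsf H_{-2}(p)=(-D_t-uD_x+u_x)p .
\]
Using $Q_0=\lambda^{-1}Ag$ and $Q_{-1/2}=2vg$, one also finds
\[
  \alpha\lambda^{-1}\chi=zQ_0+uAq+wq-D_xD_tq,\qquad
  \lambda\chi=\frac1{2w}\Bigl(Aq-\frac{w_1}{2v}Q_{-1/2}\Bigr).
\]
The first shadow is $\mathsf R_3$, and the second is $\mathsf R_{-1}$ up to
normalization. So these two operators act on $N$ as constant multiples of
$\lambda^{-1}$ and $\lambda$, and they generate all weakly nonlocal recursion
operators for symmetries.

\begin{corollary}\label{cor}
\begin{itemize}
\item[\rm(a)] Every local variational bivector on $\E$ is a linear combination of
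$\mathsf H_{-3}$ and $\mathsf H_{-2}$. There are no nonzero local variational
$k$-vectors with $k\ge3$.
\item[\rm(b)] $E_1^{k,1}=0$ for all $k\ge2$. In particular, $\E$ has no local
symplectic structure and is not isomorphic to a normal Euler--Lagrange system.
\item[\rm(c)] Each $\gamma_s$ is the generating function of a unique conservation
law, and these form a basis of the space of local conservation laws.
\end{itemize}
\end{corollary}

\begin{proof}
The modules $\Lambda^jM$ and $\Lambda^jM^*$ embed in $N^{\otimes j}$. So (a) and the
vanishing in (b) follow from (F1), (F2), Theorem~\ref{th:op} and
Proposition~\ref{pr:shadows}. On a normal Euler--Lagrange system the identity operator
defines a nonzero element of $E_1^{2,1}$, and this group is an invariant of the
equation. This completes~(b).

By (b), the kernel and cokernel of $E_1^{0,1}\to E_1^{1,1}$ are $E_2^{0,1}$ and
$E_2^{1,1}$. They survive to $E_\infty$ because $E_1^{k,0}=0$ for $k\ge1$. So they
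vanish, a box being contractible. Now (c) follows from Theorem~\ref{th:cosym}.
\end{proof}

\subsection{Interrelation}

Completeness of the lists makes the brackets easy to find. The next statement
contains the commutativity theorem of~\cite{GKKV}.

\begin{theorem}\label{th:lie}
The Lie algebra $\sym\E$ is given by
\[
  \{D\gamma_s,D\gamma_{s'}\}=0,\qquad\{S,D\gamma_s\}=(s-1)D\gamma_s,\qquad
  s,s'\in I\setminus\{0\}.
\]
\end{theorem}

\begin{proof}
It suffices to consider the box $\{w>0\}$. The involution
$\iota\colon(x,t)\mapsto(-x,-t)$ acts on $\sym\E$ by an automorphism and fixes~$S$.
Uniqueness of the Riccati series gives $\iota\Gamma^\pm=-\Gamma^\mp$, so
$\iota\gamma_s=\gamma_s$ and $\iota(D\gamma_s)=-D\gamma_s$. The first bracket is
therefore $\iota$-invariant, and by Theorem~\ref{th:sym} it is a multiple of~$S$. It
does not contain $t$ explicitly, so it is zero.

Give $u$ and $D_t$ the weight $1$, $D$ the weight $0$ and $\lambda$ the weight~$-1$.
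The Riccati equations are homogeneous, so $\gamma_s$ has weight~$s$. For a function
$\phi$ of weight $s$ not containing $t$ explicitly,
$\{S,\phi\}=(s\phi+tD_t\phi)-(\phi+tD_t\phi)$.
\end{proof}

Brackets of nonlocal operators are understood as in~\cite[Theorem~3 and
Remark~2]{GKKV}. One lifts the shadows to odd symmetries of a covering. Vanishing of
their supercommutator means vanishing of the Nijenhuis bracket over the
$\ell$-covering, and of the Schouten bracket over the $\ell^*$-covering.

By Proposition~\ref{pr:basis}, a single covering serves both purposes. Its function
algebra is the exterior algebra $\Lambda N$. It is obtained by adding to $\E$ odd
variables $g_k=\lambda^kg$, $k\in\mathbb Z$, with
\begin{equation}\label{eq:super}
  Kg_k=Jg_{k+1},\qquad Bg_{k+1}+Dg_k=0 .
\end{equation}
A \emph{symmetry of degree} $d$ of this covering is a graded derivation of $\Lambda N$
of exterior degree $d$ that annihilates $x,t$ and commutes with $D_x,D_t$.

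\begin{theorem}\label{th:PN}
For each $r\in\R[\lambda^{\pm1}]$ there is a unique symmetry $X_r$ of degree $1$ with
$X_r(u)=r\chi$, and all $X_r$ supercommute. Consequently, all weakly nonlocal solutions
of the defining equation for Hamiltonian operators are Hamiltonian and pairwise
compatible, and all Nijenhuis brackets of weakly nonlocal recursion operators vanish.
In particular, $(\mathsf H_{-3},\mathsf R_{-1})$ is a Poisson--Nijenhuis structure in
the sense of~\cite{GKKV}.
\end{theorem}

\begin{proof}
Put $[f,f']=f\,Df'-Df\,f'$, keeping the order of factors, so that
$B=D_t+[u,\cdot\,]$. Expanding both sides, one checks that
\begin{equation}\label{eq:br}
\begin{aligned}
  G[f,f']&=[Gf,f']+[f,Gf'],\\
  L[f,f']&=f\,DLf'+2Df\,Lf'-2Lf\,Df'-(DLf)f' .
\end{aligned}
\end{equation}
Let $\dot u=r\chi$ and $\dot w=A\dot u$. Since $\ell\dot u=0$, to construct $X_r$ we
need elements $Y_k=X_r(g_k)$ that solve the linearization of~\eqref{eq:super}:
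\begin{equation}\label{eq:lin}
  KY_k-JY_{k+1}=2\dot w\,Dg_{k+1}+(D\dot w)g_{k+1},\qquad
  BY_{k+1}+DY_k=-[\dot u,g_{k+1}] .
\end{equation}

First read the products as tensor products, and allow the denominator
$\lambda_1-\lambda_2$, which is not a zero divisor in $N\otimes N$. In~\eqref{eq:br} set
$\lambda=\lambda_2$. Take $f=r(\lambda_1)g/(\lambda_1-\lambda_2)$ in the first factor
and $f'=g$ in the second. By~\eqref{eq:LG} and~\eqref{eq:chi}, $Gf=\dot u$,
$Lf=\dot w$ and $Gf'=Lf'=0$. So the elements $-\lambda_2^{k+1}[f,f']$
solve~\eqref{eq:lin}.

Now apply $1-\tau$, where $\tau$ exchanges the two factors. This commutes with total
derivatives and turns tensor products into exterior ones. We obtain the solution
\[
  Y_k=\frac{r(\lambda_1)\lambda_2^{k+1}-r(\lambda_2)\lambda_1^{k+1}}
           {\lambda_2-\lambda_1}\,(g\otimes Dg-Dg\otimes g).
\]
The fraction is a symmetric Laurent polynomial, so $Y_k\in\Lambda^2N$. This proves
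existence.

A symmetry of degree $d\ge1$ that annihilates $u$ is $\F$-linear. Its values on the
$g_k$ then lie in the kernel of $\ell^*$ on $\Lambda^{d+1}N$, so it is zero by
Proposition~\ref{pr:shadows}. This proves uniqueness. The supercommutator of $X_r$ and
$X_{r'}$ is a symmetry of degree~$2$. Its value on $u$ lies in the kernel of $\ell$ on
$\Lambda^2N$, which is zero. Hence the supercommutator vanishes.
\end{proof}

\section{Conclusion}\label{sec:concl}

The following remarks describe the scope of the results and their relation to earlier
work.

\begin{remark}\label{rem:global}
The transformation $(u,t)\mapsto(-u,-t)$ carries all results to the domain $w<0$. A
symmetry that is smooth on the whole infinite prolongation, including $w=0$, is a
combination of $S$ and the $D\gamma_k$, $k\ge1$. Indeed, these symmetries are
polynomial. Multiply each coordinate other than $x,t$ by $c$ raised to its weight, and
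let $c\to0$. Then $D\gamma_s$ is multiplied by $c^s$, so a combination that involves
some $s<0$ is unbounded. Thus the symmetry is polynomial on each side of $w=0$, and
smoothness makes the two polynomials equal. The same argument applies to cosymmetries.
\end{remark}

\begin{remark}
The list in~\cite[Sec.~4.3]{GKKV} contains the function $-tu$ as a local cosymmetry,
which would contradict Theorem~\ref{th:cosym}. It does not satisfy the defining
equation: $\ell^*(-tu)=w$.
\end{remark}

\begin{remark}\label{rem:PN}
Theorem~\ref{th:PN} has known counterparts in the evolutionary setting. De~Sole and
Kac~\cite{DSK} proved that a compatible pair generates a compatible family of rational
pseudodifferential Hamiltonian operators. Liu, Wang and Zhang~\cite{LWZ} introduced odd
variables subject to a one-sided Lenard recursion, together with commuting odd flows,
for principal hierarchies and for KdV; see also~\cite{LV}. Theorem~\ref{th:PN} is a
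two-sided version on the non-evolutionary equation itself. Here the lifts are unique,
the family is exhaustive, and the brackets vanish because the space that contains them
is zero.
\end{remark}

\begin{remark}
The assumption $\alpha\ne0$ cannot be dropped: for $\alpha=0$ every function of $t$ is
a cosymmetry by~\eqref{eq:ft}. Symmetries and operators whose coefficients depend on
potentials of conservation laws of $\E$ itself, such as the nonlocal symmetries found
in~\cite{GKKV}, are not classified here.
\end{remark}

\end{document}
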